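\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Sym}{\mathrm{S}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Continuity of the solution map: a short proof]
{A short proof of the continuity of the solution map for polynomials}
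\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parusi\'nski and Rainer showed that the unordered roots of a monic complex
polynomial of degree $d$ depend continuously in $W^{1,q}$, for
$1\le q<d/(d-1)$, on coefficients of class $C^d$. We give a short proof from
first principles. It assumes neither the optimal Sobolev regularity of the
roots nor any result on radicals; the estimates of this kind that we need are
proved along the way. The argument works for coefficients in $W^{d,1}$. In
particular, it gives continuity for the $C^{d-1,1}$ topology, which had been
left open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $I\subseteq\R$ be a bounded open interval. A curve
$a=(a_1,\dots,a_d):I\to\C^d$ describes a family of monic polynomials
\[
   P_a(Z)=Z^d+\sum_{j=1}^d a_jZ^{d-j}.
\]
Listing the roots with multiplicities, we get a curve $\La$ in the space
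$\cA_d(\C)$ of unordered $d$-tuples of complex numbers. The assignment
$a\mapsto\La$ is called the \emph{solution map}.

The regularity of the roots was determined by Parusi\'nski and Rainer
\cite{PR16,PR18}, who built on work of Ghisi and Gobbino on radicals
\cite{GG13}. If $a$ is of class $C^{d-1,1}$, then every continuous root lies in
$W^{1,q}(I)$ for $1\le q<d/(d-1)$, with a uniform bound. The equation $Z^d=x$
shows that this range of $q$ cannot be enlarged. In \cite{PR24} the same authors
went on to prove that the solution map is continuous from $C^d$ to $W^{1,q}$,
and they recently applied this to reparameterized roots \cite{PR26}. Their proof
of continuity is long, and it uses both the main theorem of \cite{PR18} and a
number of intermediate estimates from its proof.

This note contains a short proof of the continuity theorem that is logically
independent of these papers.

\subsection{The main results}

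Convergence of $\cA_d(\C)$-valued Sobolev functions is measured in two ways in
\cite{PR24}: through an Almgren embedding $\Delta:\cA_d(\C)\to\R^N$, and through
a semimetric $\dd^{1,q}_I$. Both are recalled in Section~\ref{sec:dSob}.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $1\le q<d/(d-1)$. Suppose that $a_n\to a$ in
$W^{d,1}(I,\C^d)$, and write $\La_n$ and $\La$ for the unordered roots of
$P_{a_n}$ and $P_a$. Then, for every Almgren embedding $\Delta$, the curves
$\Delta\circ\La_n$ and $\Delta\circ\La$ belong to $W^{1,q}(I,\R^N)$, and
\[
  \|\Delta\circ\La-\Delta\circ\La_n\|_{W^{1,q}(I,\R^N)}\to0
  \quad\text{ and }\quad
  \dd^{1,q}_I(\La,\La_n)\to0\quad\text{ as }n\to\infty.
\]
\end{theorem}

The inclusions $C^d(\ol I)\subseteq C^{d-1,1}(\ol I)\subseteq W^{d,1}(I)$ are
continuous. So Theorem~\ref{thm:main} contains
\cite[Theorems 1.1 and 1.2]{PR24}. It also shows that convergence in
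$C^{d-1,1}$ is enough, which answers the question in \cite[Remark 1.7]{PR24}.

We deduce Theorem~\ref{thm:main} from a statement about one root at a time.
Applied to each component of a parameterization, it gives
\cite[Theorem 1.6]{PR24}.

\begin{theorem}\label{thm:single}
Let $d$, $q$, $a_n$, and $a$ be as in Theorem~\ref{thm:main}. If
$\la_n:\ol I\to\C$ is a continuous root of $P_{a_n}$ and $\la_n\to\la$
uniformly, then $\la_n\to\la$ in $W^{1,q}(I)$.
\end{theorem}

\subsection{Several parameters}

Restriction to lines yields \cite[Theorem 1.8]{PR24}.

\begin{theorem}\label{thm:mult}
Let $d\ge2$ and $1\le q<d/(d-1)$, and let $U=I_1\times\dots\times I_\ell$ be a
bounded open box. If $a_n\to a$ in $C^d(\ol U,\C^d)$, then the unordered roots
satisfy $\Delta\circ\La_n\to\Delta\circ\La$ in $W^{1,q}(U,\R^N)$.
\end{theorem}

\subsection{Outline of the proof}

The proof has three parts.

\subsubsection*{Radicals}
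The $k$-th root of a real $W^{k,1}$ function lies in $W^{1,q}$ for
$q<k/(k-1)$ (Lemma~\ref{lem:rad}). We see this by differentiating one explicit
auxiliary function.

\subsubsection*{Boundedness}
We state the $L^q$ bound for the derivative of a root in a form that is
invariant under rescaling of both $x$ and $Z$
(Proposition~\ref{prop:bound}). In this form it serves as its own induction
hypothesis. On suitable intervals the rescaled polynomial splits into factors
with coefficients of bounded norm, and the resulting local bounds are integrals
of a single $L^1$ function, so they can be added up.

\subsubsection*{Convergence}
Put the polynomials in Tschirnhausen form. Where $a\ne0$, they split and
induction applies. Near the zero set of $a$ the coefficients are flat, and the
scale invariant bound, applied on a fine grid, shows that this set contributes
nothing in the limit (Proposition~\ref{prop:conv}).

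\subsection{Relation to earlier work}

Several ingredients are borrowed. The universal splitting of polynomials in
Tschirnhausen form, the use of intervals adapted to the variation of the
radicals of the coefficients, and the gluing over a cover of multiplicity two
come from \cite{PR18}. For $C^{d-1,1}$ coefficients,
Proposition~\ref{prop:bound} is a rescaled form of the main theorem there. The
separate treatment of the zero set of $a$ by flatness, and the use of uniform
integrability, come from \cite{PR24}. For $C^{k-1,1}$ functions,
Lemma~\ref{lem:rad} follows from \cite{GG13}, which sharpens a lemma of
Colombini, Jannelli, and Spagnolo \cite{CJS83}. We follow \cite{GG13} in working
on the intervals where $ff'\ne0$, but we replace the higher order Glaeser
inequalities by an integration by parts, in the spirit of Lions and Villani
\cite{LV95}.

The savings come from this proof of Lemma~\ref{lem:rad} and from the
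organization of the two inductions. No estimate is carried from one splitting to
the next, and no convergence theorem for radicals is needed. Since the
inductions concern single roots, permutations enter only in the elementary
Lemma~\ref{lem:unordered}.

\subsection{Organization of the paper}

Sections~\ref{sec:spaces}, \ref{sec:dSob}, and \ref{sec:poly} contain
definitions and routine facts. The three parts of the proof are in
Sections~\ref{sec:rad}, \ref{sec:bound}, and \ref{sec:proof}.
Theorem~\ref{thm:mult} is derived in Section~\ref{sec:mult}.

\subsection*{Notation}

We fix $d\ge2$ and let $1\le q<d/(d-1)$; note that $q<2\le d$. Unless other
arguments are shown, $C$ is a constant that depends only on $d$ and $q$ and may
change from line to line. The letters $J$ and $J'$ denote compact intervals of
positive length, and $|E|$ is the Lebesgue measure of $E$.

\section{Function spaces}\label{sec:spaces}

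We identify $W^{k,1}(J)$ with the space of $f\in C^{k-1}(J)$ for which
$f^{(k-1)}$ is absolutely continuous. Its usual norm is
$\|f\|_{W^{k,1}(J)}=\sum_{s=0}^k\|f^{(s)}\|_{L^1(J)}$. We identify
$W^{k,1}(I)$ with $W^{k,1}(\ol I)$.

\subsection{Absolutely continuous functions}

\begin{lemma}\label{lem:AC}
Let $u:J\to\C$ be continuous.
\begin{enumerate}
\item If $u$ is absolutely continuous, then $u'=0$ almost everywhere on
$\{u=0\}$.
\item Suppose that $u$ vanishes outside a relatively open set
$\Om\subseteq J$, that $u$ is locally absolutely continuous on $\Om$, and that
$u'\in L^q(\Om)$. Then $u$ is absolutely continuous on $J$ and
$\|u'\|_{L^q(J)}=\|u'\|_{L^q(\Om)}$.
\item The operations $\max$ and $\min$ are continuous on $W^{1,q}(J,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only countably many zeros are isolated. At any other zero, the derivative
vanishes if it exists.

(2) By (1), it suffices to show that
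$|u(y)-u(x)|\le\int_{[x,y]\cap\Om}|u'|$ for $x<y$. This is clear if
$(x,y)\subseteq\Om$. Otherwise apply that case to $[x,x']$ and $[y',y]$, where
$x'$ and $y'$ are the first and last points of $[x,y]\setminus\Om$.

(3) It is enough to treat $f\mapsto|f|$. If $f_n\to f$ in $W^{1,q}(J,\R)$, then
$f_n\to f$ uniformly and
\[
   |f_n|'-|f|'=(\sgn f_n)(f_n'-f')+(\sgn f_n-\sgn f)f'.
\]
The last term tends to $0$ almost everywhere, by (1), and is dominated by
$2|f'|$.
\end{proof}

\subsection{A scale invariant norm}

For $f\in W^{d,1}(J)$ put
\[
   \|f\|_J:=\|f\|_{L^\infty(J)}+|J|^{d-1}\|f^{(d)}\|_{L^1(J)}.
\]
This quantity does not change when $J$ is reparameterized affinely.

\begin{lemma}\label{lem:norm}
The following hold.
\begin{enumerate}
\item $|J|^s\|f^{(s)}\|_{L^\infty(J)}\le C\|f\|_J$ for $0\le s\le d-1$. In
particular, $\|\cdot\|_J$ is an equivalent norm on $W^{d,1}(J)$.
\item Let $\psi$ be holomorphic near a compact set $B\subseteq\C^m$. Then
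$f\mapsto\psi\circ f$ is a continuous map from
$\{f\in W^{d,1}(J,\C^m):f(J)\subseteq B\}$ to $W^{d,1}(J)$. If
$\|f_j\|_J\le M$ for all $j$, then $\|\psi\circ f\|_J\le C(d,\psi,B,M)$.
\item If $f\in W^{d,1}(J)$ has infinitely many zeros, then
$\|f\|_J\le3|J|^{d-1}\|f^{(d)}\|_{L^1(J)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $J=[0,1]$.

(1) Let $T$ be the Taylor polynomial of $f$ at $0$ of order $d-1$. Then
$|(f-T)^{(s)}|\le\|f^{(d)}\|_{L^1(J)}$ for $s\le d-1$, so $|T|\le\|f\|_J$ on
$J$. Now use that all norms on the polynomials of degree $<d$ are equivalent.

(2) By the chain rule, $(\psi\circ f)^{(d)}$ is the sum of $d\psi(f)f^{(d)}$ and
a polynomial in $f',\dots,f^{(d-1)}$ and the $(\partial^\alpha\psi)\circ f$.
Both claims follow from (1).

(3) Let $g$ be $\Re f$ or $\Im f$. By Rolle's theorem, each of
$g,g',\dots,g^{(d-1)}$ has a zero. Repeated integration gives
$|g|\le\|f^{(d)}\|_{L^1(J)}$.
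\end{proof}

\section{\texorpdfstring{$d$}{d}-valued Sobolev functions}\label{sec:dSob}

\subsection{Almgren's embedding}

The symmetric group $\Sym_d$ permutes the coordinates of $\C^d$. The quotient is
$\cA_d(\C)$, and $[z]$ denotes the class of $z$. We use the metric
$\dd([z],[w]):=d^{-1/2}\min_{\tau\in\Sym_d}\|z-\tau w\|_2$.

An Almgren embedding $\Delta:\cA_d(\C)\to\R^N$, with $N=dh$, is given by unit
complex numbers $\theta_1,\dots,\theta_h$. For each $l$ it lists the numbers
$h^{-1/2}\Re(\theta_lz_i)$, $1\le i\le d$, in increasing order. Thus the
components of $\Delta([z])$ are
\begin{equation}\label{eq:minmax}
   h^{-1/2}\min_{\substack{A\subseteq\{1,\dots,d\}\\ \#A=k}}\ \max_{i\in A}\,
   \Re(\theta_lz_i),\qquad 1\le k\le d,\quad 1\le l\le h.
\end{equation}
The $\theta_l$ are chosen so as to make $\Delta$ bi-Lipschitz
\cite{Alm00,DLS11}, but this choice plays no role below.

\subsection{The semimetric}

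Let $\la,\mu\in W^{1,q}(I,\C^d)$. Call $\tau\in\Sym_d$ \emph{optimal at $x$} if
it minimizes $\|\la(x)-\tau\mu(x)\|_2$. As in \cite[Definition 3.6]{PR24}, set
\begin{align*}
   \bs_1([\la],[\mu])(x)&:=d^{-1/2}\max_{\tau\text{ optimal at }x}
   \|\la'(x)-\tau\mu'(x)\|_2,\\
   \dd^{1,q}_I([\la],[\mu])&:=\|\dd([\la],[\mu])\|_{L^\infty(I)}
   +\|\bs_1([\la],[\mu])\|_{L^q(I)}.
\end{align*}
Each $\tau$ is optimal on a closed subset of $I$, so $\bs_1$ is measurable. By
Lemma~\ref{lem:AC}(1), up to a null set it depends only on $[\la]$ and $[\mu]$.

\begin{lemma}\label{lem:unordered}
If $\la_n\to\la$ in $W^{1,q}(I,\C^d)$, then
$\Delta\circ[\la_n]\to\Delta\circ[\la]$ in $W^{1,q}(I,\R^N)$ and
$\dd^{1,q}_I([\la],[\la_n])\to0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:minmax} and Lemma~\ref{lem:AC}(3). For
the second, note that $\la_n\to\la$ uniformly. Let $E_{n,\tau}$ be the set where
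$\tau$ is optimal for the pair $\la,\la_n$. Then
\[
   \sqrt d\;\bs_1([\la],[\la_n])\le\|\la'-\la_n'\|_2
   +\sum_{\tau\in\Sym_d}\mathbf 1_{E_{n,\tau}}\|\la'-\tau\la'\|_2 .
\]
If $x\in E_{n,\tau}$ for infinitely many $n$, then $\la(x)=\tau\la(x)$. For
almost every such $x$ we get $\la'(x)=\tau\la'(x)$, by Lemma~\ref{lem:AC}(1). So
the sum tends to $0$ almost everywhere, and in $L^q$ by dominated convergence.
\end{proof}

\section{Radicals}\label{sec:rad}

For $y\in\R$ we write $y^{\langle1/k\rangle}:=(\sgn y)\,|y|^{1/k}$.

\begin{lemma}\label{lem:rad}
Let $2\le k\le d$ and let $f\in W^{k,1}([0,1],\R)$ have norm at most $1$. Then
$f^{\langle1/k\rangle}$ is absolutely continuous and
$\|(f^{\langle1/k\rangle})'\|_{L^q([0,1])}\le C$.
\end{lemma}

\begin{proof}
We use induction on $k$. Put
\[
   v:=|f|^{1/k}\quad\text{ and }\quad u:=|f'|^{1/(k-1)}.
\]
We have $u\le1$, since $|f'|\le\|f'\|_{L^1}+\|f''\|_{L^1}$. Moreover, $u$ is
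absolutely continuous with $\|u'\|_{L^1}\le C$. This is clear for $k=2$, and for
$k>2$ it follows from the induction hypothesis applied to $f'$. On $\{f\ne0\}$
the function $v$ is $C^1$, and
\begin{equation}\label{eq:uv}
   k|v'|=(u/v)^{k-1}.
\end{equation}
By Lemma~\ref{lem:AC}(2), it suffices to bound $\int_{\{f\ne0\}}|v'|^q$.

Let $\gamma:=(k-1)(q-1)$. Then $0\le\gamma<1$, because $q<d/(d-1)$. Consider
\[
   G:=\min\{u,\;u^\gamma v^{1-\gamma}\},
\]
where $u^0:=1$. This function is continuous on $[0,1]$, takes values in
$[0,1]$, and vanishes wherever $ff'=0$.

Let $L=(\alpha,\beta)$ be a component of $\{x\in(0,1):f(x)f'(x)\ne0\}$. On $L$,
the function $G$ is locally absolutely continuous and $v'$ has a constant sign
$\sigma$. We claim that
\begin{equation}\label{eq:G}
   (1-\gamma)|v'|^q\le\sigma G'+|u'|+1\quad\text{ almost everywhere on }L.
\end{equation}
Almost everywhere on $\{v<u\}$ we have
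\[
   \sigma G'=(1-\gamma)(u/v)^\gamma|v'|+\sigma\gamma\,(v/u)^{1-\gamma}u'
   \ge(1-\gamma)|v'|^q-|u'|,
\]
since $(u/v)^\gamma=(k|v'|)^{q-1}$ by \eqref{eq:uv}. On $\{v\ge u\}$ we have
$|v'|\le1$ and $G=u$, hence $G'=u'$ almost everywhere. This proves
\eqref{eq:G}.

Integrating \eqref{eq:G} over compact intervals that exhaust $L$, we obtain
\[
   (1-\gamma)\int_L|v'|^q\le G(\alpha)+G(\beta)+\int_L(|u'|+1).
\]
Now sum over all $L$. The boundary terms vanish except at $0$ and $1$, and
$v'=0$ at the points where $f\ne0$ and $f'=0$. Therefore
$(1-\gamma)\int_{\{f\ne0\}}|v'|^q\le3+\|u'\|_{L^1}\le C$.
\end{proof}

\section{Monic polynomials}\label{sec:poly}

In the inductions the degree varies, while the space $W^{d,1}$ stays fixed. So
let $1\le m\le d$, and for $c\in\C^m$ write $P_c(Z)=Z^m+\sum_{j=1}^mc_jZ^{m-j}$.

\subsection{Scaling}

For $t>0$ put $t\star c:=(tc_1,t^2c_2,\dots,t^mc_m)$. The roots of
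$P_{t\star c}$ are those of $P_c$ multiplied by $t$. For
$a\in W^{d,1}(J,\C^m)$ and $c\in\C^m$ define
\[
   R_J(a):=\max_{1\le j\le m}\|a_j\|_J^{1/j},\qquad
   \Phi(c):=\big((\Re c_j)^{\langle1/j\rangle},
   (\Im c_j)^{\langle1/j\rangle}\big)_{j=1}^m\in\R^{2m}.
\]
We give $\R^{2m}$ the maximum norm, written $|\cdot|$. The map $\Phi$ is a
homeomorphism, and
\[
   R_J(t\star a)=tR_J(a),\qquad \Phi(t\star c)=t\,\Phi(c).
\]
Every root $z$ of $P_c$ satisfies the Cauchy bound
$|z|\le2\max_j|c_j|^{1/j}$, since otherwise $|\sum_jc_jz^{-j}|<1$.

\subsection{Tschirnhausen form}\label{ssec:Tsch}

Define $\tilde c$ by $P_{\tilde c}(Z)=P_c(Z-c_1/m)$. Then $\tilde c_1=0$, the
map $c\mapsto\tilde c$ is polynomial, and the roots are shifted by $c_1/m$. By
Lemma~\ref{lem:norm}(2), the map $a\mapsto\tilde a$ is continuous on
$W^{d,1}(J,\C^m)$, and $R_J(a)\le1$ implies $R_J(\tilde a)\le C$.

\subsection{Splitting}\label{ssec:split}

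Let $m\ge2$. We call a compact set $B\subseteq\C^m$ a \emph{splitting set} if
there are holomorphic maps $b$ and $b^*$, defined near $B$, such that
\[
   P_c=P_{b(c)}P_{b^*(c)},\qquad c\in B,
\]
where the two factors have degree less than $m$ and no common root.

Every $c\ne0$ with $c_1=0$ is an interior point of a splitting set. Indeed, the
roots of $P_c$ have sum zero and do not all vanish, so they are not all equal.
Hence $P_c=QQ^*$ with coprime monic $Q$ and $Q^*$ of positive degree. The
differential of the multiplication of monic polynomials at $(Q,Q^*)$ is
$(X,X^*)\mapsto XQ^*+QX^*$, where $\deg X<\deg Q$ and $\deg X^*<\deg Q^*$. It is
injective by coprimality, so the inverse function theorem applies. Coprimality
persists near $(Q,Q^*)$.

Suppose that $a:J\to B$ is continuous and that $\la$ is a continuous root of
$P_a$. The zero sets of $P_{b\circ a}(\la)$ and $P_{b^*\circ a}(\la)$ are closed
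and disjoint, and they cover $J$. So \emph{$\la$ is a root of one factor on all
of $J$ and is nowhere a root of the other}.

\subsection{Universal splitting}\label{ssec:univ}

The set $S:=\{c\in\C^m:c_1=0,\ |\Phi(c)|=1\}$ is compact. For each
$2\le m\le d$, fix a finite family $\cB$ of splitting sets whose interiors cover
$S$. By Lebesgue's number lemma there is $\rho\in(0,1)$, depending only on $d$,
such that for every $c\in S$ the set
\[
   \{c'\in\C^m:|\Phi(c')-\Phi(c)|\le\rho\}
\]
is contained in a member of $\cB$.

\section{Optimal Sobolev regularity of the roots}\label{sec:bound}

\begin{proposition}\label{prop:bound}
Let $1\le m\le d$ and $a\in W^{d,1}(J,\C^m)$. Every continuous root
$\la:J\to\C$ of $P_a$ is absolutely continuous, and
\begin{equation}\label{eq:bound}
   \int_J|\la'|^q\le C\,|J|^{1-q}R_J(a)^q.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=1$ we have $\la=-a_1$, and
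Lemma~\ref{lem:norm}(1) gives the claim. Let $m\ge2$.

\subsection*{Step 0. Normalization}
The statement is invariant under affine changes of $x$ and under
$(a,\la)\mapsto(t\star a,t\la)$. So we may assume that the interval is $[0,1]$
and that $R_{[0,1]}(a)\le1$, and we must show that $\|\la'\|_{L^q}\le C$. Since
$|a_1'|\le C$, we may pass to Tschirnhausen form (Section~\ref{ssec:Tsch}).
After another rescaling by a constant, we have $a_1=0$ and $R_{[0,1]}(a)\le1$.

Put $w:=\Phi\circ a$, so that $|w|\le1$. By Lemma~\ref{lem:norm}(1),
$\|a_j\|_{W^{j,1}}\le C$. Lemma~\ref{lem:rad}, applied to a fixed multiple of
$\Re a_j$ and of $\Im a_j$ with $k=j$, shows that $w$ is absolutely continuous
and that
\begin{equation}\label{eq:g}
   g:=1+|w'|^q+\sum_{j=2}^m|a_j^{(d)}|\quad\text{ satisfies }\quad
   \int_0^1g\le C.
\end{equation}

\subsection*{Step 1. The local estimate}
Let $x\in\Om:=\{a\ne0\}$ and $r:=|w(x)|\in(0,1]$. Choose $t\in(0,1)$ such that
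$J_x:=[x-t,x+t]\cap[0,1]$ satisfies
\begin{equation}\label{eq:stop}
   |J_x|^{q-1}\int_{J_x}g=(\rho r)^q.
\end{equation}
This is possible because the left-hand side is continuous in $t$, tends to $0$
with $t$, and is at least $1$ for $t=1$. From $g\ge1$ we get $|J_x|\le\rho r$.
H\"older's inequality and the inequality $q\le d$ give, respectively,
\begin{gather}
   \int_{J_x}|w'|\le\rho r,\label{eq:osc}\\
   |J_x|^{d-1}\int_{J_x}|a_j^{(d)}|\le|J_x|^{d-q}(\rho r)^q\le r^d\le r^j,
   \qquad 2\le j\le m.\label{eq:top}
\end{gather}

Consider $\hat a:=r^{-1}\star a$ on $J_x$. Then $\hat a(x)\in S$ and
$\Phi\circ\hat a=w/r$. By \eqref{eq:osc} and Section~\ref{ssec:univ},
$\hat a(J_x)$ is contained in some $B\in\cB$. In particular $|\hat a_j|\le C$,
and with \eqref{eq:top} we get $\|\hat a_j\|_{J_x}\le C$. Since $\cB$ is a fixed
finite family, Lemma~\ref{lem:norm}(2) yields
\[
   P_{\hat a}=P_{b\circ\hat a}P_{b^*\circ\hat a}\quad\text{ with }\quad
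   R_{J_x}(b\circ\hat a)\le C,\quad R_{J_x}(b^*\circ\hat a)\le C.
\]
On $J_x$, the function $\la/r$ is a root of one of these factors
(Section~\ref{ssec:split}). By the induction hypothesis, $\la$ is absolutely
continuous on $J_x$ and
\begin{equation}\label{eq:local}
   \int_{J_x}|\la'|^q\le C\,|J_x|^{1-q}r^q=C\rho^{-q}\int_{J_x}g,
\end{equation}
where the equality is \eqref{eq:stop}.

\subsection*{Step 2. Summation}
Each $J_x$ is a neighborhood of $x$ in $[0,1]$. So $\la$ is locally absolutely
continuous on $\Om$, and any compact $K\subseteq\Om$ is covered by finitely many
$J_x$. In a minimal such cover no point lies in three intervals: among three
intervals with a common point, one is contained in the union of the other two.
By \eqref{eq:local} and \eqref{eq:g},
\[
   \int_K|\la'|^q\le2C\rho^{-q}\int_0^1g\le C.
\]
Hence $\int_\Om|\la'|^q\le C$. Since $\la=0$ outside $\Om$,
Lemma~\ref{lem:AC}(2) finishes the proof.
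\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:single}}\label{sec:proof}

\subsection{Convergence of a single root}

Theorem~\ref{thm:single} is the case $m=d$, $J=\ol I$ of the next proposition.

\begin{proposition}\label{prop:conv}
Let $1\le m\le d$ and let $a_n\to a$ in $W^{d,1}(J,\C^m)$. If $\la_n:J\to\C$ is
a continuous root of $P_{a_n}$ and $\la_n\to\la$ uniformly, then
$\la_n'\to\la'$ in $L^q(J)$.
\end{proposition}

\begin{proof}
The limit $\la$ is a continuous root of $P_a$. Fix $s$ with $q<s<d/(d-1)$. By
Proposition~\ref{prop:bound}, $M:=\sup_n\|\la_n'-\la'\|_{L^s(J)}$ is finite. By
H\"older's inequality, it therefore suffices to prove convergence in $L^1(J)$,
and
\begin{equation}\label{eq:ui}
   \int_E|\la_n'-\la'|\le M|E|^{1-1/s}\quad\text{ for all measurable }
   E\subseteq J\text{ and all }n.
\end{equation}

We use induction on $m$, the case $m=1$ being clear. Let $m\ge2$. By
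Section~\ref{ssec:Tsch}, we may assume that $a_1=a_{n,1}=0$. Put
$Z_a:=\{a=0\}$ and $\Om:=J\setminus Z_a$.

\subsection*{Step 1. Convergence on $\Om$}
Let $x\in\Om$, and let $B$ be a splitting set with $a(x)$ in its interior.
Choose an interval $J'$ that is a neighborhood of $x$ in $J$ and is mapped by
$a$ into the interior of $B$. Then $a_n(J')\subseteq B$ for large $n$. By
Section~\ref{ssec:split}, we may assume that $P_{b^*\circ a}(\la)$ has no zero
on $J'$. By uniform convergence, the same holds for $P_{b^*\circ a_n}(\la_n)$
when $n$ is large, and then $\la_n$ is a root of $P_{b\circ a_n}$ on $J'$. By
Lemma~\ref{lem:norm}(2), $b\circ a_n\to b\circ a$ in $W^{d,1}(J')$. The
induction hypothesis gives $\la_n'\to\la'$ in $L^1(J')$.

Thus $\la_n'\to\la'$ in $L^1(K)$ for every compact $K\subseteq\Om$. By
\eqref{eq:ui}, the convergence holds in $L^1(\Om)$.

\subsection*{Step 2. Convergence on $Z_a$}
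Both $\la$ and $a$ vanish on $Z_a$. Repeated use of Lemma~\ref{lem:AC}(1) shows
that $\la'=0$ and $a^{(d)}=0$ almost everywhere on $Z_a$. It remains to prove
that $\int_{Z_a}|\la_n'|\to0$.

Divide $J$ into intervals of equal length $\delta\le1$. Let $\cJ_\delta$ consist
of those that contain infinitely many points of $Z_a$. Their union $V_\delta$
covers $Z_a$ up to a finite set. For $J'\in\cJ_\delta$,
Proposition~\ref{prop:bound} with $q=1$ and Lemma~\ref{lem:norm}(3) give
\[
   \limsup_{n\to\infty}\int_{J'}|\la_n'|
   \le C\lim_{n\to\infty}R_{J'}(a_n)=C\,R_{J'}(a)
   \le C\sum_{j=2}^m\delta^{1-1/j}\Big(\int_{J'}|a_j^{(d)}|\Big)^{1/j},
\]
where we used $\delta^{d-1}\le\delta^{j-1}$. Summing over the finite family
$\cJ_\delta$ and applying H\"older's inequality, we find
\[
   \limsup_{n\to\infty}\int_{Z_a}|\la_n'|
   \le C\sum_{j=2}^m|J|^{1-1/j}\Big(\int_{V_\delta}|a_j^{(d)}|\Big)^{1/j}.
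\]
Every point of $V_\delta$ is within distance $\delta$ of the closed set $Z_a$,
so $|V_\delta\setminus Z_a|\to0$ as $\delta\to0$. Since $a^{(d)}$ is integrable
and vanishes almost everywhere on $Z_a$, the right-hand side tends to $0$ with
$\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

On an interval, the roots of a monic polynomial with continuous coefficients can
be arranged as continuous functions \cite[Chapter II, Theorem 5.2]{Kato76}. So
there are continuous maps $\la_n:\ol I\to\C^d$ with $[\la_n]=\La_n$. By the
Cauchy bound they are uniformly bounded. By Proposition~\ref{prop:bound}, with
an exponent greater than $1$, they are equicontinuous.

By the Arzel\`a--Ascoli theorem, every subsequence of $(\la_n)$ has a further
subsequence that converges uniformly to some $\la$. Passing to the limit in
$P_{a_n}(Z)=\prod_i(Z-\la_{n,i})$, we see that $[\la]=\La$.
Proposition~\ref{prop:conv}, applied to each component, shows that this
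subsequence converges in $W^{1,q}(I,\C^d)$. By Lemma~\ref{lem:unordered}, both
quantities in Theorem~\ref{thm:main} are defined and tend to $0$ along it. They
do not depend on the choice of $\la$, so they tend to $0$ along the full
sequence. \qed

\section{Proof of the multiparameter version}\label{sec:mult}

Put $F:=\Delta\circ\La$ and $F_n:=\Delta\circ\La_n$ in the setting of
Theorem~\ref{thm:mult}. These maps are continuous on $U$, because unordered
roots depend continuously on the coefficients. The map $z\mapsto\Delta([z])$ is
Lipschitz, by \eqref{eq:minmax}. Hence the Cauchy bound and
Proposition~\ref{prop:bound} show that the restrictions of $F$ and $F_n$ to the
segments of $U$ parallel to a coordinate axis are absolutely continuous, with
$W^{1,q}$ norms bounded independently of $n$ and of the segment. In particular,
$F,F_n\in W^{1,q}(U,\R^N)$.

For $x'\in I_2\times\dots\times I_\ell$ let
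\[
   A_n(x'):=\int_{I_1}\big(\|F-F_n\|_2^q
   +\|\partial_1F-\partial_1F_n\|_2^q\big)(x_1,x')\,dx_1 .
\]
The functions $A_n$ are uniformly bounded, and they tend to $0$ pointwise by
Theorem~\ref{thm:main}. By dominated convergence and Tonelli's theorem,
$F_n\to F$ and $\partial_1F_n\to\partial_1F$ in $L^q(U,\R^N)$. The same argument
applies to each of the other variables. \qed

\end{document}
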